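# Vertex fault-tolerant emulators: a short proof, and the tight bound for even k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodwin, Dinitz and Nazari proved that every weighted $n$-vertex graph has an $f$-vertex fault-tolerant $(2k-1)$-emulator with $\tilde O_k(f^{\lfloor k/2\rfloor/k}n^{1+1/k}+fn)$ edges, computable in randomized polynomial time. We give a self-contained proof consisting of a three-step construction and two short lemmas. In a separate section, we extend the construction to improve the exponent of $f$ to $\frac12-\frac1{2k}$ for even $k\ge4$, matching their conditional lower bound.

## 1. Introduction

Let $G=(V,E,w)$ be a simple undirected graph with $n\ge 2$ vertices and nonnegative edge weights, and let $1\le f\le n$. Let $H$ be any graph on $V$. When a set $F\subseteq V$ fails, each edge $xy$ of $H-F$ is given length $\operatorname{dist}_{G-F}(x,y)$. Following [1], $H$ is an *$f$-vertex fault-tolerant ($f$-VFT) $t$-emulator* of $G$ if
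$$\operatorname{dist}_{G-F}(u,v)\le \operatorname{dist}_{H-F}(u,v)\le t\cdot\operatorname{dist}_{G-F}(u,v)$$
whenever $|F|\le f$ and $u,v\notin F$. The first inequality always holds, by the triangle inequality.

### Previous results

If $H$ must be a subgraph of $G$ with its original weights, then $O(f^{1-1/k}n^{1+1/k})$ edges suffice for stretch $2k-1$ [5]. This is tight under the Erdős girth conjecture [6].

Bodwin, Dinitz and Nazari [1] showed that emulators do better. Their main theorem gives, in randomized polynomial time, an $f$-VFT $(2k-1)$-emulator of size
$$\tilde O_k\big(f^{\frac12-\frac1{2k}}n^{1+1/k}+fn\big)\ \text{ for odd }k,\qquad \tilde O_k\big(f^{\frac12}n^{1+1/k}+fn\big)\ \text{ for even }k.$$
Here $\tilde O_k$ hides factors polylogarithmic in $n$ and exponential in $k$. They also give lower bounds of $\Omega(fn)$ for every $k$, of $\Omega(f^{1/2}n^{3/2})$ for $k=2$, and, under the girth conjecture, of $\Omega(k^{-1}f^{\frac12-\frac1{2k}}n^{1+1/k})$ for $k\ge3$. This leaves a gap for even $k\ge4$; see also [2, Table 1]. We know of no later improvement and no other proof of the upper bound.

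The proof in [1] analyses an exponential-time greedy algorithm by counting paths that are at once simple, alternating, local, fault-avoiding and dispersed. It uses a recursive dispersion argument, random subgraphs, and the alternating-path lemma of [3]. Polynomial time then requires an approximation algorithm for length-bounded cuts [4] and a second pass through the analysis.

### What is new

Our main contribution is a short proof of the following theorem.

**Theorem 1.** *For every $k\ge1$, $G$ has an $f$-VFT $(2k-1)$-emulator with*
$$O\big(k^2(f\log n)^{\lfloor k/2\rfloor/k}\,n^{1+1/k}+k^2fn\log n\big)$$
*edges. A randomized algorithm finds one with probability at least $1-2/n$, in time polynomial in $n$ and $k$.*

The exponent $\lfloor k/2\rfloor/k$ equals $\frac12-\frac1{2k}$ for odd $k$ and $\frac12$ for even $k$. So Theorem 1 is the full main theorem of [1], with the dependence on $k$ reduced to $k^2$. Section 2 contains the entire proof and uses no outside results. The size bound and the running time are read directly from the construction.

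Section 3, which is not needed for Theorem 1, proves a new bound.

**Theorem 2.** *Let $k\ge3$ and $g=f+\log n$. Theorem 1 holds with the size bound*
$$O\big(k^2g^{\frac12-\frac1{2k}}\,n^{1+1/k}+k^3gn\big).$$

For every fixed $k\ge3$, odd or even, and $f\ge\log n$, this matches the lower bounds of [1] up to a constant factor.

### The idea and its sources

Consider an edge $uv$ of an unweighted graph. Suppose the ball of radius $b-2$ around $v$ has about $N$ vertices. Suppose also that $u$ has kept edges to $d$ neighbours $x$ whose balls of radius $b$ have at most $N'$ vertices. Each of these balls contains the ball of $v$.

Sample vertex sets $X$ and $Z$ at rates $1/d$ and $1/N$. Join $v$, and each $x\in X$, to the vertices of $Z$ in its ball. With constant probability this creates a route $u,x,y,v$ of length at most $2b-1$. Repeating $R\approx f\log n$ times, to handle all fault sets, costs about $RN'/(dN)$ edges per vertex. This equals $d$ when $N'/N=d^2/R$. So we can drop $uv$ unless balls grow by a factor $d^2/R$ every two steps. Such growth cannot continue for $k$ steps if $d^k>nR^{\lfloor k/2\rfloor}$.

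Two devices turn this into a proof. Step 1 below joins each vertex directly to the few bottlenecks of its ball. Step 2 handles weights by assigning each edge to the endpoint whose ball fills up first. This replaces the use of alternating paths.

The three-edge route and the union bound over fault sets come from [1]. Sampled centres come from Thorup and Zwick [7] and Baswana and Sen [8]. Independent repetition for fault tolerance comes from Dinitz and Krauthgamer [9]. Well-spread families of short paths serve as robust clusters in [10, 11, 12], and weight thresholds at which balls become large appear in [13].

## 2. Proof of Theorem 1

For $k=1$ take $H=G$. Assume from now on that $k\ge2$. Let $R=\lceil 7(f+4)\ln n\rceil$, let $d$ be the least positive multiple of $R$ with $d^k>nR^{\lfloor k/2\rfloor}$, and put $N_j=d^j/R^{\lfloor j/2\rfloor}$. Then $d\ge R\ge 2f$, and
$$N_0=1,\quad N_1=d,\quad N_k>n,\quad d\mid N_j\ \ (j\ge1),\quad N_{i+2}=N_i\,d^2/R.\tag{1}$$

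To *join* two vertices is to add the edge between them to $H$. Every vertex counts as joined to itself. The *height* of a walk in $G$ is its largest edge weight, or $0$ if it has no edges.

A *detour* for an edge $uv$ is a walk $x,\dots,u,v,\dots,y$ in $G$ with at most $k$ edges and height at most $w(uv)$, such that the pairs $ux$, $xy$ and $yv$ are joined. We allow $x=u$ and $y=v$, so an edge of $G$ that belongs to $H$ is its own detour. If a detour avoids $F$, then
$$\operatorname{dist}_{H-F}(u,v)\le \operatorname{dist}_{G-F}(u,x)+\operatorname{dist}_{G-F}(x,y)+\operatorname{dist}_{G-F}(y,v)\le(2k-1)\,w(uv),$$
because the middle term is at most $k\,w(uv)$ and the other two sum to at most $(k-1)\,w(uv)$. Summing along shortest paths, we see that it suffices to give every edge of $G-F$ a detour avoiding $F$, for every $F$ with $|F|\le f$.

### 2.1 Fans

For each vertex $x$ and each $0\le j\le k$ we choose a family $\mathcal P_j(x)$ of paths in $G$, called a *fan*, one path at a time. A vertex other than $x$ is *saturated* once it lies on at least $N_j/d$ chosen paths. A path is *eligible* if it starts at $x$, has at most $j$ edges (possibly none), contains no saturated vertex, and ends at a vertex where no chosen path ends.

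> Repeatedly choose an eligible path of minimum height. Stop when $N_j$ paths have been chosen or no path is eligible.

Let $A_j(x)$ be the set of last vertices of the chosen paths, and let $B_j(x)$ be the final set of saturated vertices. If $N_j$ paths were chosen, let $t_j(x)$ be their largest height. Otherwise let $t_j(x)=\infty$.

**Lemma 3.** *For all $x$ and $j$ and every real $h\ge0$, the following hold.*

*(a) $|A_j(x)|\le N_j$ and $|B_j(x)|\le jd$.*

*(b) If $t_j(x)\le h$, $x\notin F$ and $|F|\le d/2$, then at least $N_j/2$ paths of $\mathcal P_j(x)$ avoid $F$. They have distinct last vertices and height at most $h$.*

*(c) If $t_j(x)>h$, then every walk from $x$ with at most $j$ edges and height at most $h$ meets $B_j(x)$ or ends in $A_j(x)$.*

*(d) $t_0(x)=0$, $t_k(x)=\infty$, and $B_1(x)=A_1(x)\setminus\{x\}$.*

*Proof.* (a) There are at most $N_j$ paths, each with at most $j$ vertices other than $x$. Each saturated vertex lies on at least $N_j/d$ of them.

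(b) The fan has $N_j$ paths, with distinct last vertices and height at most $h$. No vertex other than $x$ lies on more than $N_j/d$ of them, since saturated vertices are never reused and $N_j/d$ is an integer. (For $j=0$ no such vertex is used at all.) So $F$ meets at most $N_j/2$ paths.

(c) Suppose some such walk does neither. Shortcut it to a path with the same ends. This path was eligible throughout the procedure. Hence $N_j$ paths were chosen, each of height at most $h$, contradicting $t_j(x)>h$.

(d) These follow from $N_0=1$, $N_k>n$ and $N_1/d=1$, respectively. ∎

### 2.2 The construction

**Step 1.** Join each vertex $x$ to every vertex of $B_1(x)\cup\dots\cup B_k(x)$.

Call an edge of $G$ *open* if its ends were not joined in Step 1. Let $uv$ be open, with weight $h$. Then $v\notin B_1(u)$, so Lemma 3(c) and (d) give $t_1(u)\le h$. Also $t_0(u)\le h<t_k(u)$. Hence some $a\in\{2,\dots,k\}$ satisfies
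$$t_{a-2}(u)\le h<t_a(u),\tag{2}$$
for instance the least $a$ with $t_a(u)>h$. Call the largest $a$ satisfying (2) the *level* of $u$ on this edge. Define the level of $v$ in the same way.

**Step 2.** For each open edge, name its ends $u,v$ so that their levels $a,b$ satisfy
$$t_a(u)\le t_b(v),$$
and put the edge in a list $L(u,a,b)$. Add to $H$ the $d$ lightest edges of each list, or the whole list if it has fewer. Break ties arbitrarily.

**Step 3.** Perform $R$ independent *rounds*. In each round, sample sets $X,Z_0,\dots,Z_{k-2}\subseteq V$. Each vertex enters $X$ with probability $1/d$ and enters $Z_i$ with probability $1/N_i$, all independently. Then, for each $0\le i\le k-2$:

- (i) join each $v\in V$ to all vertices of every path of $\mathcal P_i(v)$ that ends in $Z_i$;
- (ii) join each $x\in X$ to all vertices of $A_{i+2}(x)\cap Z_i$.

### 2.3 Analysis

**Size.** We count edges per vertex. Step 1 adds at most $\sum_{j\le k}jd\le k^2d$, and Step 2 adds at most $k^2d$. For one round and one $i$, part (i) adds at most $i$ in expectation, and part (ii) adds at most $N_{i+2}/(dN_i)=d/R$ in expectation. Since $R\le d$, Step 3 adds at most $k^2d$ in expectation. Thus
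$$\mathbb E\,|E(H)|\le 3k^2dn,\qquad\text{where } d\le \big(nR^{\lfloor k/2\rfloor}\big)^{1/k}+R.\tag{3}$$

**Lemma 4.** *Let $uv$ be an edge of $G$ not added in Steps 1 and 2, and let $F\subseteq V\setminus\{u,v\}$ with $|F|\le d/2$. With probability at least $1/7$, a single round, together with Steps 1 and 2, gives $uv$ a detour avoiding $F$.*

*Proof.* Say $uv\in L(u,a,b)$, and let $h=w(uv)$. Step 2 added $d$ edges $ux$ from this list. Each of them is open, so $u\notin B_b(x)$. Each also satisfies
$$w(ux)\le h<t_a(u)\le t_b(x).\tag{4}$$
At least $d/2$ of these vertices $x$ lie outside $F$. Since $t_{b-2}(v)\le h$, Lemma 3(b) gives at least $N_{b-2}/2$ paths $P\in\mathcal P_{b-2}(v)$ that avoid $F$, with distinct last vertices and height at most $h$. So with probability at least $(1-e^{-1/2})^2>1/7$, some such $x$ lies in $X$ and some such $P$ ends in $Z_{b-2}$.

Suppose this happens, and let $W$ be the walk $x,u,v$ followed by $P$. It avoids $F$, has at most $b$ edges, and by (4) has height at most $h<t_b(x)$. By Lemma 3(c), one of the following holds.

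- $W$ contains a vertex $y\in B_b(x)$. Then $y\ne x,u$, so $y$ lies on $P$. Step 1 joined $x$ to $y$.
- The last vertex $y$ of $P$ lies in $A_b(x)$. Then Step 3(ii) joined $x$ to $y$.

In both cases Step 2 joined $u$ to $x$, and Step 3(i) joined $v$ to $y$. So $W$, stopped where $P$ reaches $y$, is a detour avoiding $F$. ∎

**Correctness.** Fix an edge $uv$ and a set $F\subseteq V\setminus\{u,v\}$ with $|F|\le f$. By Lemma 4, the probability that $uv$ has no detour avoiding $F$ is at most $(6/7)^R\le n^{-f-4}$. There are at most $n^{f+2}$ choices of $uv$ and $F$. So $H$ is an $f$-VFT $(2k-1)$-emulator with probability at least $1-n^{-2}$.

By (3) and Markov's inequality, $H$ has at most $6k^2dn$ edges with probability at least $1/2$. Both events can therefore hold together, which proves existence with the claimed size.

**Algorithm.** Run the construction $\lceil\log_2n\rceil$ times and return the sparsest output. With probability at least $1-2/n$, every output is an emulator and at least one has at most $6k^2dn$ edges.

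Each fan has at most $n$ paths. To find an eligible path of minimum height, delete the saturated vertices and run a breadth-first search for each weight threshold. Steps 1 to 3 then take polynomial time, since $R=O(n\log n)$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Let $k\ge3$. Let $R$ be the least perfect square that is at least $14(f+4\ln n)$. Let $d$ be the least positive multiple of $kR$ with $d^k>nR^{(k-1)/2}$. Put
$$N_0=1,\qquad N_j=d\,\big(d/\sqrt R\big)^{j-1}\quad(1\le j\le k).$$
Since $d=O(g^{\frac12-\frac1{2k}}n^{1/k}+kg)$, it suffices to construct an emulator with $O(k^2dn)$ edges.

All of (1) still holds, except the last identity for $i=0$. Run the construction of Section 2, omitting Step 3(ii) for $i=0$. Lemma 3 and the bound $\mathbb E|E(H)|\le3k^2dn$ are unchanged. So is the proof of Lemma 4 for edges in lists $L(u,a,b)$ with $b\ge3$.

We first restore Lemma 4 for $b=2$, using $O(dn)$ further edges in expectation. We then show that the smaller number of rounds is enough.

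### 3.1 Edges with b = 2

Let $uv\in L(u,a,2)$ have weight $h$, and let $F\subseteq V\setminus\{u,v\}$ with $|F|\le d/2$. The level of $v$ is $2$, so $t_2(v)>h$. Levels were chosen as large as possible, so $t_{j-2}(v)\le h$ implies $t_j(v)\le h$ for $3\le j\le k$. Starting from $t_1(v)\le h$, we get $t_j(v)\le h$ for all odd $j\le k$.

Since $t_k(v)=\infty$, such edges exist only when $k$ is even. Assume this for the rest of Section 3.1. Then $k\ge4$ and $t_{k-3}(v)\le h$.

**Case 1: $t_2(u)\le h$.** In every round, also join all of $Z_2$ to all of $Z_{k-3}$. These two sets are independent, since $k-3$ is odd. The expected number of new edges per round is at most
$$\frac{n^2}{N_2N_{k-3}}<\frac{nN_k}{N_2N_{k-3}}=\frac{nd}{R}.$$
By Lemma 3(b), with probability at least $(1-e^{-1/2})^2>1/7$, some $F$-avoiding path of $\mathcal P_2(u)$ ends in $Z_2$ and some $F$-avoiding path of $\mathcal P_{k-3}(v)$ ends in $Z_{k-3}$. Their last vertices are joined to each other by the new rule, and to $u$ and $v$ respectively by Step 3(i). So the two paths and $uv$ form a detour avoiding $F$.

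**Case 2: $t_2(u)>h$.** Let $E'$ be the set of all open edges $pq$ with $w(pq)<\min\{t_2(p),t_2(q)\}$, so that $uv\in E'$. For each vertex $q$ put $C(q)=A_2(q)\cup B_2(q)$. Then $|C(q)|\le N_2+2d\le3d^2/\sqrt R$.

For every $pq\in E'$, with its ends in either order,
$$|A_1(p)|=d\qquad\text{and}\qquad A_1(p)\subseteq C(q).\tag{5}$$
The first statement holds because $t_1(p)\le w(pq)$. For the second, apply Lemma 3(c) to the edge $qp$ followed by a path of $\mathcal P_1(p)$, and note that $p,q\notin B_2(q)$.

Call a vertex $y$ *frequent for $p$* if $y\in A_1(q)$ for at least $\sqrt R$ edges $pq\in E'$. We add two kinds of edges.

- In Step 2, for each $p$, also add every $pq\in E'$ such that more than $d/4$ vertices of $A_1(q)$ are not frequent for $p$. By (5), each such vertex lies in $C(p)$, and it occurs for fewer than $\sqrt R$ choices of $q$. So $p$ adds at most $|C(p)|\sqrt R/(d/4)\le12d$ edges.

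- Let $Q$ be the set of ordered pairs that lie in $C(q)\times A_1(q)$ for at least $\sqrt R$ vertices $q$. Then $|Q|\le\sum_q|C(q)|\,|A_1(q)|/\sqrt R\le3nd^3/R$. In every round, join each pair of $Q$ independently with probability $2/d^2$. This adds at most $6nd/R$ edges per round in expectation.

Suppose the first rule did not add $uv$. There are at least $d/2$ vertices $x\in A_1(u)\setminus F$, and at least $d/4$ vertices $y\in A_1(v)\setminus F$ that are frequent for $u$. Every such pair $(x,y)$ lies in $Q$. Indeed, at least $\sqrt R$ edges $uq\in E'$ have $y\in A_1(q)$, and for each of them $x\in A_1(u)\subseteq C(q)$ by (5).

A round therefore joins one of these pairs with probability at least $1-e^{-1/4}>1/7$. By Lemma 3(d), the pairs $ux$ and $vy$ are already joined after Step 1. So the two fan paths and $uv$ form a detour with at most three edges that avoids $F$.

Lemma 4 now holds for all edges, and the expected size is $O(k^2dn)$.

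### 3.2 Fewer rounds

Fix an edge $uv$ not added in Steps 1 and 2. Go through the rounds in order, collecting detours for $uv$ that are pairwise vertex-disjoint outside $\{u,v\}$.

While at most $f$ detours have been collected, their vertices other than $u,v$ form a set $U$ with $|U|\le kf\le d/2$. This set is determined by the earlier rounds. By Lemma 4 applied to $U$, the next round supplies another detour with conditional probability at least $1/7$.

Let $Y$ be binomial with parameters $R$ and $1/7$. The probability that we never collect $f+1$ detours is at most
$$\Pr[Y\le f]\le2^f\,\mathbb E\big[2^{-Y}\big]=2^f(13/14)^R\le n^{-4}.$$
So with probability at least $1-n^{-2}$, every such edge $uv$ has $f+1$ detours that are disjoint outside $\{u,v\}$. Any set of at most $f$ vertices other than $u,v$ misses one of them. Hence $H$ is an $f$-VFT $(2k-1)$-emulator.

The added rules take polynomial time. Markov's inequality and repetition finish the proof exactly as in Section 2.3. ∎
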